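\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Classifying Links by their $n$-Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an integer $n\ge 4$. We prove that the $n$-quandle of an oriented link determines the link up to mirror reversal of its split factors, and so is as strong an invariant as the fundamental quandle. Moreover, the numbers of colorings by finite $n$-quandles already determine the link to the same extent. This proves a conjecture of Clark, Elhamdadi, Saito, and Yeatman using only $4$-quandles. For $n=3$ we show that exactly one further piece of information is lost, namely the handedness of trefoil summands. We close by deciding when two knots have isomorphic involutory quandles.
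\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Joyce \cite{Jo} and Matveev \cite{Ma}, two oriented knots have isomorphic fundamental quandles exactly when they agree up to mirror reversal. Fenn and Rourke \cite{FR} extended this to links, where each split factor may be mirror reversed separately. Because the fundamental quandle $Q(L)$ is hard to work with, two simplifications are in common use. One is to pass to the $n$-quandle $Q_n(L)$, the quotient in which every element acts with order dividing $n$. The other is to count colorings by finite quandles. In this paper we show that, once $n\ge4$, nothing is lost by making both simplifications at the same time.

Winker \cite{Wi} developed a method for diagramming $Q_n(L)$ and proved that it detects the unknot. Hoste and Shanahan turned his method into an enumeration process for finitely presented racks \cite{HS2}, and they found all links for which $Q_n(L)$ is finite \cite{HS1}. Tanaka and Taniguchi \cite{TT} showed that the second homology of the $3$-quandle recognizes the trefoil and the cinquefoil. The closest general results concern orbifold groups and branched covers. Boileau and Zimmermann \cite{BZ} proved that a prime link with infinite $\pi$-orbifold group is determined by that group, and Takeuchi \cite{Ta} extended Waldhausen's rigidity theorem to orbifolds. Kojima \cite{Ko} proved that two prime knots are distinguished by their $n$-fold cyclic branched covers when $n$ is large in terms of the knots. Composite links, however, are not determined by their orbifold groups for any $n$.

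On the side of colorings, Clark, Elhamdadi, Saito, and Yeatman \cite{CESY} conjectured that finite quandles distinguish all knots up to mirror reversal. Darn\'e \cite{Da} recently stated the conjecture for links and translated it into a question about the profinite completion of the peripheral system. See also Biswas and Singh \cite{BS} on recognizing oriented knots from finite quotients with a marked element. As far as we know, the order of a meridian is unrestricted in all of this work, whereas we hold it fixed.

Our main result is Theorem~\ref{main}. For each $n\ge3$, it says that two oriented links have isomorphic $n$-quandles if and only if they have the same number of colorings by every finite $n$-quandle. When $n\ge4$, this happens if and only if the links agree up to mirror reversal of split factors. When $n=3$, one must also allow trefoil summands to be replaced by their mirror images. In particular, the conjecture above holds for all links with only $4$-quandles as colors, and $4$ is the least value of $n$ for which this is true. Theorem~\ref{kei} classifies the $2$-quandles of knots.

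The proof rests on the orbifold theorem and on two results about profinite completions. Wilton and Zalesskii showed that they detect the prime and JSJ decompositions of a $3$-manifold \cite{WZ3}, and Xu has shown in a recent preprint that they determine hyperbolic $3$-orbifolds \cite{Xu2}. Xu's theorem is needed only for the statements about colorings. These results do not suffice by themselves, since Seifert fibered spaces and graph manifolds are not always determined by their finite quotients. As in the work of Wilkes \cite{Wk1,Wk2} and Xu \cite{Xu1}, a profinite isomorphism may raise fibers and boundary curves to exotic powers. We show that for a link in $S^3$ each such exponent can be replaced by a sign which depends only on its residue modulo $n$. The same signs then control the orientations of the prime summands.

Section~2 translates the problem into group theory and treats an example that explains the exception at $n=3$. In Section~3 we study the geometric pieces of a prime link, and in Section~4 we assemble them. The main theorem is proved in Section~5. Involutory quandles are the subject of Section~6.

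\section{Quandles and marked isomorphisms}

We use the notation of \cite{HS2}, so that an {\bf $n$-quandle} is a quandle satisfying $x^{y^n}=x$ for all $x$ and $y$. A {\bf coloring} of a link $L$ by a quandle $C$ is a homomorphism $Q(L)\to C$. If $C$ is an $n$-quandle, this is the same as a homomorphism $Q_n(L)\to C$.

All links are oriented links in $S^3$. The {\bf mirror reverse} $-L^*$ is the mirror image of $L$ with every component reversed. The {\bf split factors} of $L$ are the nonsplit links of which it is the split union. We call $L$ {\bf prime} if it is nonsplit, is not the unknot, and is not a nontrivial connected sum. Let $m_i$ and $l_i$ be the oriented meridian and longitude of the component $L_i$. A homeomorphism $f:(S^3,L)\to(S^3,L')$ is {\bf meridional} if it takes each $m_i$ to $m_i'$. It then takes $l_i$ to $(l_i')^{\deg f}$, and $L'$ is $L$ or $-L^*$ according as $\deg f$ is $1$ or $-1$. Throughout, a prime on a symbol refers to $L'$.

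For $n\ge2$, let $G=G_n(L)$ be the quotient of $\pi_1(S^3-L)$ by the relations $m_i^n=1$, and let $P_i=\langle m_i,l_i\rangle\le G$. This is the fundamental group of the orbifold with underlying space $S^3$ and singular locus $L$ of order $n$. The kernel of the map $G\to\Z/n$ sending every $m_i$ to $1$ is the fundamental group of the cyclic branched cover $M_n(L)$. In particular, $G$ is residually finite. The following description of the $n$-quandle, which extends one of Joyce, is proved in \cite{HS1}.

\begin{thm}\label{coset}
The quandle $Q_n(L)$ is isomorphic to $\bigsqcup_i P_i\backslash G$ with the operation $P_ig\rhd P_jh=P_i\,gh^{-1}m_jh$.
\end{thm}

Before going further we work out an example. Let $K$ be a $(2,k)$-torus knot, where
\begin{equation}\label{four}
(k,n)=(3,3),\ (3,4),\ (3,5),\ \mbox{or}\ (5,3).
\end{equation}
Then $G$ has generators $x=m$ and $y$, with relations $x^n=y^n=1$ and $xyx\cdots x=yxy\cdots y$, where each side has $k$ letters. Call this common value $\Delta$. It conjugates $x$ to $y$, its square $z$ is central, and $l=(zx^{-2k})^{\pm1}$. These are presentations of irreducible complex reflection groups in $U(2)$, of orders $24$, $96$, $600$, and $360$, in which $x$ and $y$ have eigenvalues $1$ and $\zeta=e^{2\pi i/n}$. See \cite{Co}.

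\begin{lem}\label{torus}
In the four cases (\ref{four}) we have $l\notin\langle m\rangle$. If $(k,n)=(3,3)$, then $l^2=1$. In the other three cases, if an automorphism $\varphi$ of $G$ satisfies $\varphi(m)=m$ and $\varphi(l)\in l^\kappa\langle m\rangle$, then $\kappa\equiv1\pmod n$.
\end{lem}

\begin{proof}
Let $\varphi$ be any automorphism fixing $m$. It preserves determinants because $m$ generates the abelianization. The matrix $\varphi(\Delta)$ is not scalar but its square is, so its trace is zero. Hence $\varphi(z)$ is the scalar $-\det\varphi(\Delta)=-\zeta^k$. This applies also to the identity, so $\varphi(z)=z=-\zeta^k$, which has order $2$, $4$, $10$, or $6$, respectively. The only scalar in $\langle m\rangle$ is $1$, and the first two statements follow. For the third, we have $z=\varphi(z)\in z^\kappa\langle m\rangle$. Thus $z^{\kappa-1}=1$, and $n$ divides the order of $z$.
\end{proof}

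\begin{prop}\label{easy}
Mirror reversing a split factor of $L$ does not change $Q_n(L)$. Replacing a trefoil summand by its mirror image does not change $Q_3(L)$.
\end{prop}

\begin{proof}
By Theorem~\ref{coset}, it is enough to see that $G$ and the pairs $(m_i,P_i)$ are unchanged. The first statement holds because $G$ is the free product of the groups of the split factors. Now suppose that $L$ is obtained from $L_0$ by adding a trefoil $K$ to the $i$th component. Then $G=G_3(L_0)*_{\langle m_i\rangle}G_3(K)$, and $l_i$ is the product of the two longitudes. Since $K^*=-K^*$, there is an isomorphism $G_3(K)\to G_3(K^*)$ which preserves the meridian and inverts the longitude. The longitude is its own inverse by Lemma~\ref{torus}.
\end{proof}

For instance, the square knot and the granny knot have isomorphic $3$-quandles. Our goal is to prove that Proposition~\ref{easy} accounts for every coincidence when $n\ge3$.

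We write $\wh G$ for the profinite completion of $G$ and $\ol H$ for the closure in $\wh G$ of a subgroup $H$. Maps between profinite objects are understood to be continuous.

\begin{defn}
An isomorphism $\Phi:\wh G\to\wh{G'}$ is {\bf marked} if the components of $L$ and $L'$ can be put in correspondence so that, for each $i$, the composition of $\Phi$ with some inner automorphism takes $m_i$ to $m_i'$ and $\ol{P_i}$ onto $\ol{P_i'}$. Such a composition takes $l_i$ into $(l_i')^{\kappa_i}\langle m_i'\rangle$ for some unit $\kappa_i$ of $\Zh$. We fix one choice of the $\kappa_i$ and call them the {\bf exponents} of $\Phi$.
\end{defn}

The next proposition adapts the main theorem of \cite{Da} to $n$-quandles.

\begin{prop}\label{marked}
If $L$ and $L'$ have the same number of colorings by every finite $n$-quandle, then there is a marked isomorphism $\wh G\to\wh{G'}$. If $Q_n(L)\cong Q_n(L')$, then there is an isomorphism $G\to G'$ taking each pair $(m_i,P_i)$ to a conjugate of $(m_i',P_i')$.
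\end{prop}

\begin{proof}
Let $Q=Q_n(L)$ and $Q'=Q_n(L')$. Sorting homomorphisms by their images and inducting on the order, we see that $Q$ and $Q'$ have the same number of surjections onto each finite $n$-quandle. Every image of an $n$-quandle is an $n$-quandle, so they have the same number of homomorphisms to each finite quandle. By \cite{Da}, two finitely generated quandles with this property have isomorphic profinite completions. Let $\psi:\wh Q\to\wh{Q'}$ be an isomorphism.

The group $G$ acts on every finite quotient of $Q$. If $N$ is the kernel of this action, then the quotient map factors through the finite quandle $\bigsqcup P_iN\backslash G$. Therefore $\wh Q=\bigsqcup\ol{P_i}\backslash\wh G$. Define $\partial:\wh Q\to\wh G$ by $\partial(\ol{P_i}g)=g^{-1}m_ig$. By the Wirtinger presentation, composing with $\partial$ identifies the homomorphisms from $\wh G$ to a finite group $F$ with the homomorphisms from $\wh Q$ to the conjugation quandle $\{a\in F\mid a^n=1\}$. Hence there is an isomorphism $\Phi:\wh G\to\wh{G'}$ with $\Phi\partial=\partial'\psi$.

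The elements $\partial(y)$ generate $\wh G$ topologically, and $\partial(y)$ acts on $\wh Q$ by $x\mapsto x\rhd y$. So $\psi$ is $\Phi$-equivariant, and it matches the orbits, which correspond to the components. The point $\ol{P_i}\in\wh Q$ has stabilizer $\ol{P_i}$ and is sent to $m_i$ by $\partial$. Thus $\Phi$ is marked. The same argument without completions proves the second statement.
\end{proof}

We now state the results on profinite completions that we will use. The JSJ decomposition of a closed, orientable, irreducible $3$-manifold $M$ gives an action of $\wh{\pi_1M}$ on a profinite tree. Its vertices and edges are the cosets of the closures of the groups of the pieces and of the tori. These closures are the full profinite completions of those groups \cite{WZ1}. A subgroup fixing two vertices of a profinite tree also fixes an edge \cite{Ri}.

\begin{thm}[Wilton and Zalesskii]\label{WZ}
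Let $M$ and $M'$ be closed orientable $3$-manifolds and let $\Phi:\wh{\pi_1M}\to\wh{\pi_1M'}$ be an isomorphism.
\begin{enumerate}
\item The irreducible summands $M_a$ of $M$ and $M_a'$ of $M'$ can be put in correspondence so that $\Phi(\ol{\pi_1M_a})$ is conjugate to $\ol{\pi_1M_a'}$ \cite[Theorem A]{WZ3}.
\item If $M$ and $M'$ are irreducible, then there is a $\Phi$-equivariant isomorphism between their profinite JSJ trees \cite[Theorem 4.3]{WZ3}.
\item If $M$ is geometric, then so is $M'$, with the same geometry \cite[Theorem 8.4]{WZ2}.
\end{enumerate}
\end{thm}

\begin{thm}[Xu \cite{Xu2}]\label{Xu}
Lattices $\Gamma$ and $\Gamma'$ in $\mathrm{PSL}(2,\mathbb C)$ with isomorphic profinite completions are isomorphic, and $\Out(\Gamma)\to\Out(\wh\Gamma)$ is an isomorphism. Thus every isomorphism $\wh\Gamma\to\wh{\Gamma'}$ is, up to an inner automorphism, the completion of an isomorphism $\Gamma\to\Gamma'$.
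\end{thm}

\section{The pieces of a prime link}

In this section and the next, $L$ and $L'$ are prime and $n\ge3$. We first describe the geometry of the orbifold, and then show how a profinite isomorphism between two pieces gives rise to a homeomorphism.

Suppose that $L$ is not a Hopf link, and let $X$ be a piece of the JSJ decomposition of its exterior. Index the boundary tori $T_j$ of $X$ by $I\sqcup J$, where $T_j$ surrounds the component $L_j$ for $j\in I$ and is a JSJ torus for $j\in J$. Let $X_n$ be the orbifold obtained by gluing back the neighborhoods of the $L_j$, $j\in I$, with cores of order $n$. Its fundamental group $\Gamma_X$ is the quotient of $\pi_1X$ by the relations $m_j^n=1$, $j\in I$.

For $j\in I$ put $u_j=m_j$. For $j\in J$, the torus $T_j$ divides $S^3$ into two homology solid tori. Choose a basis $u_j,v_j$ of $\pi_1T_j$ such that $v_j$ is null-homologous on the side containing $X$ and $u_j$ is null-homologous on the other side. By the Mayer--Vietoris sequence, the $u_j$ form a basis of $H_1(X)$, and
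\begin{equation}\label{vj}
v_j\ \mbox{generates the kernel of}\ H_1(T_j)\to H_1(X)/\langle u_i\mid i\ne j\rangle .
\end{equation}

Suppose now that $X$ is Seifert fibered. Its base is planar, since $S^3$ contains neither a Klein bottle nor a nonseparating torus. Removing neighborhoods of the exceptional fibers, which we index by a set $E$, leaves a product $X^\circ=\Sigma\times S^1$. Here $\Sigma$ is a sphere with $k\ge3$ holes, indexed by $E\sqcup I\sqcup J$. Orient $\Sigma$ and $S^1$, and let $d_j$ be the boundary curves of $\Sigma$ and $h$ the fiber. For $j\in E$ let $u_j$ be a meridian of the exceptional fiber. Write
$$u_j=d_j^{p_j}h^{q_j},\qquad N_j=\prod_{i\ne j}p_i,\qquad \delta=\sum_jq_jN_j .$$
The group $H_1(X^\circ)$ is generated by $h$ and the $d_j$ with the single relation $\sum d_j=0$, and the $u_j$ are a basis for it. Taking a determinant gives $\delta=\pm1$. Hence the $p_j$ are pairwise coprime. A direct substitution also gives
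\begin{equation}\label{fiber}
h=\delta N_ju_j\quad\mbox{in}\ H_1(X^\circ)/\langle u_i\mid i\ne j\rangle .
\end{equation}
If $j\in I$, then $p_j\ne0$, for otherwise an essential vertical annulus with both ends on $T_j$ would exhibit $L$ as a connected sum. So $X_n$ is Seifert fibered, and the group of its base orbifold is
$$B=\Gamma_X/\langle h\rangle=\langle d_1,\dots,d_k\mid d_1\cdots d_k=1,\ d_j^{o_j}=1\rangle,$$
where $o_j$ is $|p_j|$, $n|p_j|$, or $0$ according as $j$ is in $E$, $I$, or $J$. At most one $o_j$ equals $2$. In particular, the base has negative Euler characteristic if $J\ne\emptyset$. If $J=\emptyset$, then the Euler number is nonzero because $\delta\ne0$. Whenever $B$ is infinite, $h$ has infinite order.

\begin{lem}\label{geometry}
Let $L$ be prime and $n\ge3$.
\begin{enumerate}
\item If $X$ is hyperbolic, then so is $X_n$, unless $n=3$ and $L$ is the figure-eight knot. This is the only case in which $M_n(L)$ is Euclidean.
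\item If $G$ is finite, then $L$ is a Hopf link, or $n=3$ and $L$ is a $(2,4)$-torus link, or we are in one of the cases (\ref{four}). Here any orientation and either handedness is allowed.
\item The manifold $M_n(L)$ is irreducible and not simply connected, its JSJ tori are the preimages of those of the exterior of $L$, and $l_i\notin\langle m_i\rangle$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
A closed surface meets $L$ in an even number of points. Since $n\ge3$, the only closed spherical or Euclidean $2$-suborbifolds are therefore spheres with $0$ or $2$ cone points and tori with none. If $X$ is hyperbolic, it follows that $X_n$ is irreducible and atoroidal, with incompressible boundary. By the orbifold theorem \cite{BP} it is hyperbolic, Seifert fibered, or closed and Euclidean or spherical. It is not Seifert fibered, because singular circles of order at least $3$ would be fibers, and then $X$ would be Seifert fibered. Dunbar \cite{Du} lists the remaining Euclidean and spherical orbifolds with underlying space $S^3$, and the only one whose singular locus is a link is the figure-eight knot of order $3$. Together with the remark on Euler numbers, this proves (1).

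If there are JSJ tori, then every $X_n$ is hyperbolic or is fibered over a base of negative Euler characteristic, and the fibers of adjacent pieces do not match. These properties pass to $M_n(L)$, which is therefore irreducible with the stated JSJ decomposition. If there are none, then $M_n(L)$ is hyperbolic, Euclidean, or Seifert fibered with nonzero Euler number, and so is again irreducible.

Suppose that $G$ is finite and $L$ is not a Hopf link. Then the exterior is Seifert fibered and $(o_j)$ is $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. Each $o_j$ with $j\in I$ is a multiple of $n$, and the $p_j$ are pairwise coprime. The first triple gives the trefoil or the $(2,4)$-torus link with $n=3$. The second gives the trefoil with $n=4$. The third gives the trefoil with $n=5$ or the $(2,5)$-torus knot with $n=3$. This proves (2).

If $G$ is infinite, then so is $P_i$, since it contains $h$ or acts cocompactly on a geodesic line. If $G$ is finite, then $l_i\notin\langle m_i\rangle$ either by Lemma~\ref{torus} or because the linking number is nonzero modulo $n$. In all cases $G\ne\langle m_i\rangle$, so $M_n(L)$ is not simply connected.
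\end{proof}

Since $n\ge3$, no unit of $\Z/n$ is its own negative. We may therefore fix a function $\sgn:(\Z/n)^\times\to\{\pm1\}$ with
$$\sgn(1)=1\quad\mbox{and}\quad\sgn(-a)=-\sgn(a).$$
It need not be a homomorphism. We apply it to elements of $\Zh$ by first reducing them modulo $n$.

\begin{lem}\label{sign}
Let $s$ and $t$ be units of $\Zh$, and let $a\ne0$ and $b$ be integers with $as=bt$. Then $b=\sgn(s)\sgn(t)\,a$.
\end{lem}

\begin{proof}
The integers $a$ and $b$ generate the same ideal of $\Zh$, so $b=\epsilon a$ with $\epsilon=\pm1$. Since $\Zh$ is torsion-free, $s=\epsilon t$. Now apply $\sgn$.
\end{proof}

\begin{defn}
Let $X$ and $X'$ be pieces for $L$ and $L'$ with the same index sets $I$ and $J$. An isomorphism $\Phi:\wh{\Gamma_X}\to\wh{\Gamma_{X'}}$ is {\bf admissible} if for each $j$, after composing with an inner automorphism, we have
\begin{align*}
m_j&\mapsto m_j', & l_j&\mapsto (l_j')^{\kappa_j}\ \mbox{modulo}\ \langle m_j'\rangle &&\mbox{if}\ j\in I,\\
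u_j&\mapsto (u_j')^{s_j}, & v_j&\mapsto (v_j')^{t_j} &&\mbox{if}\ j\in J,
\end{align*}
where $\kappa_j,s_j,t_j$ are units of $\Zh$ and $\sgn s_j=\sgn t_j=1$. A homeomorphism $f:X\to X'$ {\bf realizes} $\Phi$ if it takes each $T_j$ to $T_j'$ and acts on $\pi_1T_j$ by the same formulas, with $\kappa_j$, $s_j$, and $t_j$ replaced by their signs.
\end{defn}

We will show that admissible isomorphisms can be realized. The hyperbolic case requires a lemma, which also holds for $n=2$. The cohomological argument in its first part follows an idea of Minasyan and Zalesskii \cite{MZ}. Recall that lattices in $\mathrm{PSL}(2,\mathbb C)$ are subgroup separable and are good in the sense of Serre. See \cite{AFW}.

\begin{lem}\label{central}
Suppose that $X_n$ is hyperbolic. Let $\Gamma=\Gamma_X$, let $A_j=\pi_1T_j$ for $j\in J$, and let $g\in\wh\Gamma$.
\begin{enumerate}
\item If $g$ commutes with $m_j$, where $j\in I$, then $g\in\ol{P_j}$.
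\item If $g^{-1}\ol{A_i}g\cap\ol{A_j}\ne1$, then $i=j$ and $g\in\ol{A_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a torsion-free normal subgroup of finite index in $\Gamma$, and write $g=\gamma w$ with $\gamma\in\Gamma$ and $w\in\ol N$. We are free to multiply $\gamma$ on the right by elements of $N$.

For (1), let $x$ be a power of $m_j$ of prime order $p$, and let $H=N\langle x\rangle$. The singular set of the action of $H$ on $\mathbb H^3$ is a disjoint union of lines, one for each subgroup of order $p$, and their stabilizers are isomorphic to $\Z\times\Z/p$. Above dimension $3$, the equivariant cohomology of $\mathbb H^3$ equals that of the singular set \cite[Chapter VII]{Br}. Hence $H^4(H;\Z/p)$ maps onto $\prod_CH^4(C;\Z/p)$, where $C$ runs over the conjugacy classes of subgroups of order $p$. So, given two nonconjugate subgroups of order $p$, some class vanishes on exactly one of them. Because $H$ is good, this class comes from $\wh H$, and the two subgroups are not conjugate in $\wh H$.

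Now $\gamma^{-1}x\gamma=wxw^{-1}$ lies in $\Gamma\cap\ol Nx=Nx$ and is conjugate to $x$ in $\wh H$. Thus the subgroup it generates is conjugate to $\langle x\rangle$ in $H$, and hence by an element of $N$. The only element of $\langle x\rangle$ in $Nx$ is $x$. So after adjusting $\gamma$, it commutes with $x$. It then preserves the axis of $x$, whose stabilizer is $P_j$. We have shown that $g\in P_j\ol N$ for every $N$, which proves (1).

For (2), we use the fact that the closures of the cusp subgroups of $N$, one for each cusp, form a malnormal family in $\wh N$ \cite[Lemma 4.5]{WZ2}. Since $\ol{A_j}\cong\Zh^2$ is torsion-free, the given intersection meets $\ol N$ nontrivially. So after adjusting $\gamma$, we have $\gamma^{-1}A_i\gamma\cap N=A_j\cap N$ and $w\in\ol{A_j}$. The groups $\gamma^{-1}A_i\gamma$ and $A_j$ are then the stabilizer of the same parabolic point. Hence $i=j$ and $\gamma\in A_j$.
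\end{proof}

\begin{prop}\label{hyperbolic}
If $X_n$ and $X_n'$ are hyperbolic, then every admissible isomorphism is realized by a homeomorphism.
\end{prop}

\begin{proof}
By Theorem~\ref{Xu} and Mostow--Prasad rigidity, $\Phi$ is induced, up to an inner automorphism, by an isometry of the orbifolds. The isometry preserves the singular locus, so it gives a homeomorphism $f:X\to X'$ taking meridians to meridians or their inverses. The $m_j'$ are independent elements of order $n\ge3$ in $H_1(\Gamma_{X'})$, so $f(m_j)=m_j'$.

On $P_j$, the map induced by $f$ and the map in the definition of admissibility differ by conjugation by an element which commutes with $m_j'$. By Lemma~\ref{central}(1) this element lies in the abelian group $\ol{P_j'}\cong\Zh\times\Z/n$, so the two maps agree. In the same way, Lemma~\ref{central}(2) shows for $j\in J$ that $f(T_j)=T_j'$ and that the two maps agree on $\pi_1T_j$. Thus all of $\kappa_j$, $s_j$, and $t_j$ are $\pm1$. They equal their signs, and $f$ realizes $\Phi$.
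\end{proof}

In the Seifert fibered case the exponents need not be $\pm1$, and we must construct $f$ by hand. We use the following standard facts about an infinite base group $B$ as above. It is good and subgroup separable, and in particular $1\to\Zh\to\wh{\Gamma_X}\to\wh B\to1$ is exact. The center of $\wh B$ is trivial. The groups $\langle d_j\rangle$, $j\in E\sqcup I$, represent the distinct conjugacy classes of nontrivial maximal finite subgroups of $\wh B$. When $J\neq\emptyset$, these are facts about free products of cyclic groups \cite{Ri}. For cocompact Fuchsian groups see \cite{BCR} and \cite{Wk1}. For the three Euclidean triangle groups they can be read from $\wh B=\Zh^2\rtimes\Z/r$, where $r$ is $3$, $4$, or $6$.

\begin{prop}\label{seifert}
If $X$ and $X'$ are Seifert fibered and $\Gamma_X$ is infinite, then every admissible isomorphism is realized by a homeomorphism.
\end{prop}

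\begin{proof}
The center of $\wh{\Gamma_X}$ is $\ol{\langle h\rangle}$, so $\Phi(h)=(h')^\beta$ for a unit $\beta$, and $\Phi$ induces an isomorphism $\wh B\to\wh{B'}$. This matches the classes of maximal finite subgroups. Since $P_j=\langle d_j,h\rangle$, those indexed by $I$ are matched with each other. Hence so are the rest, and we may identify $E$ with $E'$. For every $j$ we now have $o_j=o_j'$ and, after conjugation,
$$\Phi(d_j)=(d_j')^{\alpha_j}(h')^{\rho_j},$$
where $\alpha_j$ is a unit of $\Zh/o_j\Zh$. For $j\in I\sqcup J$ we use the conjugation given by admissibility.

The abelianization of $\wh{B'}$ is $\bigoplus_j\Zh/o_j\Zh$ modulo the multiples of $(1,\dots,1)$. The relation $d_1\cdots d_k=1$ therefore gives an $\alpha\in\Zh$ with $\alpha_j\equiv\alpha\pmod{o_j}$ for all $j$. After changing the $\rho_j$, we may assume that $\alpha_j=\alpha$. Note that $\alpha$ is a unit if $J\ne\emptyset$, and is always a unit modulo $n$. Reversing the orientation of the base of $X'$ negates $\alpha$, and reversing that of the fiber negates $\beta$. So we may assume that
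$$\sgn\alpha=\sgn\beta=1.$$

We first show that $p_j'=p_j$ for all $j$. For $j\in E$ this is arranged by orienting $u_j'$. For $j\in I$ we have $|p_j'|=|p_j|$, and $\Phi(m_j)=m_j'$ gives $\alpha p_j\equiv p_j'\pmod{n|p_j|}$. Thus $\alpha\equiv p_j'/p_j\pmod n$, and so $p_j'/p_j=\sgn\alpha=1$. For $j\in J$ we have $\alpha p_j=s_jp_j'$. Either both $p_j$ and $p'_j$ vanish or Lemma~\ref{sign} applies.

Next we show that $\delta'=\delta$. There are two cases.

\medskip
\noindent Case (1). Some $p_j$ is zero. Then $j\in J$ and $u_j=h^{q_j}$, so $\beta q_j=s_jq_j'$. By Lemma~\ref{sign}, $q_j'=q_j$. Hence $\delta'=q_j'N_j=q_jN_j=\delta$.

\medskip
\noindent Case (2). No $p_j$ is zero. For each $j$, the closure of $\langle d_j',h'\rangle$ is the quotient of $\Zh^2$ by the span of a multiple of $(p_j,q_j')$, and the image of $u_j$ lies in the closure of $\langle u_j'\rangle$. Therefore $(\alpha p_j,\ p_j\rho_j+\beta q_j)$ is a multiple of $(p_j,q_j')$ in $\Zh^2$. The factor must be $\alpha$, and so
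$$p_j\rho_j=\alpha q_j'-\beta q_j .$$
Multiply by $N_j$ and sum over $j$. With $\rho=\sum\rho_j$, we obtain
$$p_1\cdots p_k\,\rho=\alpha\delta'-\beta\delta .$$
On the other hand, the relation $d_1\cdots d_k=1$ gives $\rho h'=0$ in the abelianization of $\wh{\Gamma_{X'}}$. Choose any $j\in I\sqcup J$ and take the coefficient of $u_j'$ modulo $n$. By (\ref{fiber}) we find $\rho N_j\equiv0\pmod n$. Hence $\alpha\delta'\equiv\beta\delta\pmod n$, and applying $\sgn$ gives $\delta'=\delta$.

\medskip
It follows that there are integers $r_j$ with $q_j'=q_j+r_jp_j$ and $\sum r_j=0$. In Case (2), this is because $\sum(q_j'-q_j)N_j=0$ and the $p_j$ are pairwise coprime. In Case (1), every $p_i$ with $i\ne j$ is $\pm1$, and $r_j$ may be chosen freely. Starting from a product homeomorphism and twisting along vertical annuli, we obtain a homeomorphism $X^\circ\to(X')^\circ$ which acts on the $j$th boundary torus by $h\mapsto h'$ and $d_j\mapsto d_j'(h')^{r_j}$. It takes every $u_j$ to $u_j'$, so it extends to a homeomorphism $f:X\to X'$.

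It remains to find the images of the $l_j$ and $v_j$. For $j\in I$ write $h=m_j^al_j^b$, where $b=\pm p_j\ne0$, and define $b'$ similarly. Applying $\Phi$ gives $\kappa_jb=\beta b'$, so $b'=\sgn(\kappa_j)b$ by Lemma~\ref{sign}. Since $f(h)=h'$, it follows that $f(l_j)=(l_j')^{\sgn\kappa_j}$ modulo $\langle m_j'\rangle$.

For $j\in J$ we know from (\ref{vj}) that $f(v_j)=(v_j')^{\pm1}$. If $p_j\ne0$, write $h=u_j^av_j^b$ with $b\ne0$. Then $t_jb=\beta b'$, so $b'=b$, and $f(h)=h'$ forces $f(v_j)=v_j'$. If $p_j=0$, write instead $v_j=d_j^bh^a$ with $b=\pm1$. Then $\alpha b=t_jb'$, so again $b'=b$. Since $f$ preserves the exponent of $d_j$, we have $f(v_j)=v_j'$. Thus $f$ realizes $\Phi$.
\end{proof}

\section{Prime links and meridional homeomorphisms}

We now put the pieces together. In order to deal with connected sums later, we must keep track of the degree of the resulting homeomorphism.

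\begin{thm}\label{prime}
Let $n\ge3$, let $L$ and $L'$ be prime, and let $\Phi:\wh G\to\wh{G'}$ be marked, with exponents $\kappa_i$. Then there is a meridional homeomorphism $f:(S^3,L)\to(S^3,L')$ inducing the same correspondence of components as $\Phi$. Unless $n=3$ and $L$ is a trefoil, it can be chosen so that $\deg f=\sgn\kappa_i$ for every $i$.
\end{thm}

\begin{proof}
Let $\pi=\pi_1M_n(L)$. A marked isomorphism commutes with the maps to $\Z/n$, so it restricts to an isomorphism $\wh\pi\to\wh{\pi'}$. By Theorem~\ref{WZ} and Lemma~\ref{geometry}, whichever of the following cases applies to $L$ also applies to $L'$.

\medskip
\noindent Case (1). The group $G$ is finite. For a given $n$, the links in Lemma~\ref{geometry}(2) are distinguished, apart from orientations and handedness, by $G$ and the number of components. Indeed, only the Hopf link has an abelian group, and the two knots with $n=3$ have groups of orders $24$ and $360$.

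If $L$ is a knot, then $L'$ is $L$ or $-L^*$, because torus knots are invertible. So a meridional homeomorphism $f$ exists. The automorphism $f_*^{-1}\Phi$ of $G$ has exponent $\kappa_1\deg f$. Except for the trefoil with $n=3$, Lemma~\ref{torus} gives $\kappa_1\equiv\deg f\pmod n$.

Suppose that $L$ has two components, with linking number $\lambda$. Then $\lambda'=\pm\lambda$, and $\lambda$ is a unit modulo $n$. Since $l_1=\lambda m_2$ and $l_2=\lambda m_1$ in homology, we have $\kappa_i\equiv\lambda/\lambda'\pmod n$, and any meridional homeomorphism has degree $\lambda/\lambda'$. The components of these oriented links can be exchanged by an isotopy, so we need only check that $L'$ is $L$ or $-L^*$. This is clear for Hopf links. Up to mirror reversal there are two oriented $(2,4)$-torus links, whose components are parallel in one case and opposite in the other. The quotient of $G$ by its center is $B\cong A_4$. Its abelianization is $\Z/3$, in which the curves $d_1,d_2$ belonging to the two components satisfy $d_1=-d_2\ne0$. So $m_1m_2$ dies in this abelianization exactly when $p_1=p_2$, that is, when the components are parallel. This property is preserved by $\Phi$.

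\medskip
\noindent Case (2). The group $G$ is infinite and there are no JSJ tori. By Theorem~\ref{WZ}(3), the manifolds $M_n(L)$ and $M_n(L')$ have the same geometry. If it is Euclidean, then both links are the figure-eight knot, which has meridional symmetries of both degrees. Otherwise the two orbifolds are both hyperbolic or the two exteriors are both Seifert fibered. The isomorphism $\Phi$ is admissible, with $J=\emptyset$, so Proposition~\ref{hyperbolic} or \ref{seifert} gives a homeomorphism of exteriors realizing it. This extends to a meridional homeomorphism $f$. Comparing the exponents of $l_i'$ in $f(l_i)$ gives $\deg f=\sgn\kappa_i$.

\medskip
\noindent Case (3). There are JSJ tori. Then $G$ is the fundamental group of a tree of groups, with vertex groups $\Gamma_X$ and edge groups $\pi_1T$. The cosets in $\wh G$ of the closures of these groups form a profinite graph on which $\wh G$ acts. By Lemma~\ref{geometry}(3), when we restrict the action to $\wh\pi$ this is the profinite JSJ tree of $M_n(L)$. In particular, $\ol{\Gamma_X}=\wh{\Gamma_X}$ and $\ol{\pi_1T}\cong\Zh^2$.

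Theorem~\ref{WZ}(2) gives an isomorphism $\psi$ between the two trees which is equivariant for $\wh\pi$. The stabilizer of a vertex in $\wh\pi$ is nonabelian, so it fixes no other vertex. For a vertex $x$ and any $g\in\wh G$, the vertices $\psi(gx)$ and $\Phi(g)\psi(x)$ have the same stabilizer in $\wh{\pi'}$ and are therefore equal. An edge is determined by its endpoints, so $\psi$ is equivariant for all of $\wh G$.

Passing to the quotient trees, we obtain compatible bijections $X\mapsto X'$ of pieces and $T\mapsto T'$ of tori. Follow $\Phi$ by a conjugation which returns the image under $\psi$ of the trivial coset of $\ol{\Gamma_X}$ to the trivial coset of $\ol{\Gamma_{X'}}$, and do the same for each edge. This gives isomorphisms
$$\Phi_X:\wh{\Gamma_X}\to\wh{\Gamma_{X'}}\quad\mbox{and}\quad\Phi_T:\ol{\pi_1T}\to\ol{\pi_1T'}.$$
The map $\Phi_T$ does not depend on the conjugation chosen, because edge stabilizers are abelian. If $T$ is in the boundary of $X$, then $\Phi_X$ restricts to $\Phi_T$ after a conjugation within $\wh{\Gamma_{X'}}$.

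We claim that each $\Phi_X$ is admissible. Edge stabilizers are torsion-free, so a meridian fixes only one vertex. It follows that $L_i$ is adjacent to $X$ if and only if $L_i'$ is adjacent to $X'$, and that an element conjugating $\Phi_X(m_i)$ to $m_i'$ lies in $\wh{\Gamma_{X'}}$. This gives the condition for $i\in I$, with the exponents $\kappa_i$.

Now let $T$ be a JSJ torus, with basis $u,v$, and let $V$ be either of its sides in $S^3$. The group $H_1(V)\otimes\Zh$ is obtained from the direct sum of the abelianizations of the $\wh{\Gamma_X}$, $X\subset V$, by killing the meridians and identifying along the JSJ tori interior to $V$. So the $\Phi_X$ induce an isomorphism $H_1(V)\otimes\Zh\to H_1(V')\otimes\Zh$ compatible with $\Phi_T$. Hence $\Phi_T(u)=(u')^s$ and $\Phi_T(v)=(v')^t$ for units $s$ and $t$. We orient $u'$ and $v'$ so that $\sgn s=\sgn t=1$. The same two oriented curves, with their roles exchanged, serve for both pieces adjacent to $T'$. This proves the claim.

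If $X$ is Seifert fibered, then $\ol{\pi_1T_j}$ meets each of its conjugates in $\wh{\Gamma_X}$ nontrivially, since all of them contain $h$. By Lemma~\ref{central}(2) this fails in a hyperbolic piece. So $X$ and $X'$ are of the same type, and Propositions~\ref{hyperbolic} and \ref{seifert} give homeomorphisms $X\to X'$ realizing the $\Phi_X$. The two homeomorphisms defined on a JSJ torus both take $(u,v)$ to $(u',v')$ and so are isotopic there. We may therefore glue them to obtain a homeomorphism of exteriors, and we finish as in Case (2).
\end{proof}

\section{Connected sums and the classification}

Every link is built from prime links and unknots by connected sums and split unions \cite{Ha}. Let $K_a$ be the prime summands of $L$. The {\bf summand graph} of $L$ has a vertex for each summand $K_a$ and for each component $L_i$, with an edge joining them when a component of $K_a$ forms part of $L_i$. It is a forest with one tree for each split factor. The link is determined by this graph together with the oriented links $K_a$, whose components are labeled by the edges.

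The group $G$ is the free product of the groups of the split factors. The group of a factor is obtained from the groups $G_a=G_n(K_a)$ by amalgamating the subgroups $\langle m_i\rangle$ as the graph prescribes. The longitude $l_i$ is the product of the longitudes $l_{ia}\in G_a$ of the adjacent summands. Finally, $M_n(L)$ is the connected sum of the $M_n(K_a)$ and some copies of $S^1\times S^2$.

\begin{lem}\label{summands}
Let $n\ge3$ and let $\Phi:\wh G\to\wh{G'}$ be marked, with exponents $\kappa_i$. Then the correspondence of components extends to an isomorphism of summand graphs. For each $a$, the map $\Phi$ induces a marked isomorphism $\wh{G_a}\to\wh{G_a'}$ whose exponents are the $\kappa_i$ with $L_i$ adjacent to $K_a$.
\end{lem}

\begin{proof}
Let $\pi_a=\pi_1M_n(K_a)\le G_a$. By Lemma~\ref{geometry}(3) and Theorem~\ref{WZ}(1), we may number the summands so that $\Phi(\ol{\pi_a})$ is conjugate to $\ol{\pi_a'}$. Fix $a$, and kill $\pi_b$ and $\pi_b'$ for all $b\ne a$. Then $\Phi$ descends to the completions of the two quotients. Each $G_b$ collapses to $\Z/n$, so the quotient of $G$ is the free product of $G_a$ with one copy of $\Z/n$ for each split factor not containing $K_a$. This group is residually finite.

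In the quotient, $l_i$ lies in $l_{ia}\langle m_i\rangle$ if $L_i$ is adjacent to $K_a$, and in $\langle m_i\rangle$ otherwise. By Lemma~\ref{geometry}(3), $l_{ia}\notin\langle m_i\rangle$. Thus $L_i$ is adjacent to $K_a$ exactly when the image of $P_i$ is larger than $\langle m_i\rangle$, and so the summand graphs are isomorphic. In particular, the split factors correspond. Killing also the meridians of the split factors not containing $K_a$ and $K'_a$ gives the required isomorphism.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $n\ge3$ and let $L$ and $L'$ be oriented links in $S^3$. The following are equivalent.
\begin{enumerate}
\item The quandles $Q_n(L)$ and $Q_n(L')$ are isomorphic.
\item The links have the same number of colorings by every finite $n$-quandle.
\item The link $L'$ is obtained from $L$ by mirror reversing some split factors and, if $n=3$, replacing some trefoil summands by their mirror images.
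\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{easy}. Assume (2). Proposition~\ref{marked} gives a marked isomorphism, with exponents $\kappa_i$. By Lemma~\ref{summands} and Theorem~\ref{prime}, the summand graphs are isomorphic and there are meridional homeomorphisms $f_a:(S^3,K_a)\to(S^3,K_a')$ respecting the labels of the components. Moreover, $\deg f_a=\sgn\kappa_i$ whenever $L_i$ is adjacent to $K_a$, except possibly when $n=3$ and $K_a$ is a trefoil.

A trefoil has one component, so it is a leaf of the summand graph. Therefore $\sgn\kappa_i$ is constant on each tree of the graph. Mirror reverse those split factors of $L$ on which this constant is $-1$. This mirror reverses each of their summands. Afterwards each $K_a$ equals $K_a'$ as an oriented link with labeled components, except that for $n=3$ a trefoil may have to be replaced by its mirror image. Hence (3) holds.
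\end{proof}

\begin{rem}
The equivalence of (1) and (3) does not depend on Theorem~\ref{Xu}. Given (1), we may take $\Phi$ to be the completion of an isomorphism $G\to G'$. Such an isomorphism respects the prime and JSJ decompositions of the branched covers, by the theorems of Kurosh and Waldhausen. So each $\Phi_X$ is, up to an inner automorphism, already the completion of an isomorphism $\Gamma_X\to\Gamma_{X'}$.
\end{rem}

Mirror reversing a split factor does not change the fundamental quandle, so we have the following.

\begin{cor}
If $n\ge4$, then $Q_n(L)\cong Q_n(L')$ if and only if $Q(L)\cong Q(L')$. The same holds for $n=3$ if $L$ is prime or has no trefoil summand.
\end{cor}

Taking $n=4$ proves the conjecture of \cite{CESY}, and its version for links in \cite{Da}, in a strong form.

\begin{cor}
Two links which are not related by mirror reversal of split factors have different numbers of colorings by some finite $4$-quandle.
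\end{cor}

Here $4$ cannot be replaced by $3$, because of the square and granny knots. Nor can it be replaced by $2$, since the figure-eight knot and the cinquefoil both have the dihedral quandle of order $5$ as their $2$-quandle.

\section{Involutory quandles of knots}

We end with the case $n=2$, for knots. A meridian is now its own inverse, so any homeomorphism $(S^3,K)\to(S^3,K')$ induces an isomorphism $G\to G'$ taking $m$ to $m'$. It takes $l$ to $l'$ or $(l')^{-1}$ according as it preserves or reverses the orientation of the knot.

We need three known facts about a prime knot $K$. First, $M_2(K)$ is irreducible and not simply connected \cite{KT,BP}. Second, if $G_2(K)$ is infinite, then every isomorphism $G_2(K)\to G_2(K')$ is induced, up to conjugation, by a homeomorphism $(S^3,K)\to(S^3,K')$ \cite{BZ}. Third, if $G_2(K)$ is finite, then $K$ is a two-bridge knot or a Montesinos knot whose three tangles have denominators $(2,3,3)$ or $(2,3,5)$ \cite{Du,HS1}. The $(3,4)$- and $(3,5)$-torus knots are among the latter. All of these knots have tunnel number one \cite{KS}, and so are invertible.

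\begin{lem}\label{finitekei}
If $K$ and $K'$ are prime and $\pi_1M_2(K)\cong\pi_1M_2(K')$ is finite, then either they are two-bridge knots with the same determinant, or $K'$ is $K$ or its mirror image.
\end{lem}

\begin{proof}
The determinant is the order of the abelianization, and the group is cyclic exactly in the two-bridge case. Otherwise its quotient by the center is $A_4$ or $A_5$, which identifies the denominators. The determinant is then $18|e|$ or $30|e|$, where $e$ is the sum of the three tangle fractions. After taking a mirror image we may assume that $e=e'$. For $(2,3,5)$, the number $e$ determines each fraction modulo $1$. For $(2,3,3)$, it determines the sum modulo $3$ of the last two numerators. Since neither is divisible by $3$, it determines the two fractions modulo $1$ up to order. A Montesinos knot with three tangles depends only on $e$ and these residues, and the knots are invertible, so $K=K'$.
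\end{proof}

\begin{thm}\label{kei}
Two oriented knots $K$ and $K'$ have isomorphic $2$-quandles if and only if $K'$ or its reverse is obtained from $K$ by replacing some prime summands by their mirror images and some two-bridge summands by two-bridge knots of the same determinant. If the double branched cover of every prime summand of $K$ is hyperbolic or spherical, then this is also equivalent to having the same number of colorings by every finite $2$-quandle.
\end{thm}

\begin{proof}
Reversing $K$ does not change $(G,m,P)$, and mirroring a summand does not change $(G_a,m,l_a)$. For a two-bridge summand of determinant $p$, the group $G_a$ is dihedral of order $2p$ and $m$ is a reflection. The longitude $l_a$ is a rotation commuting with $m$, and is trivial because $p$ is odd. So the listed changes preserve $Q_2(K)$ by Theorem~\ref{coset}.

Conversely, suppose that $Q_2(K)\cong Q_2(K')$. By Proposition~\ref{marked} there is an isomorphism $\varphi:G\to G'$ with $\varphi(m)=m'$ and $\varphi(P)=P'$. Since $\langle l\rangle$ is the intersection of $P$ with the commutator subgroup, $\varphi(l)=(l')^\kappa$ is a generator of $\langle l'\rangle$. By the Kurosh subgroup theorem, $\varphi$ matches the free factors $\pi_a$ and $\pi_a'$ of the commutator subgroups up to conjugacy. As in Lemma~\ref{summands}, it induces isomorphisms $\varphi_a:G_a\to G_a'$ with $m\mapsto m'$ and $l_a\mapsto(l_a')^\kappa$. Lemma~\ref{finitekei} takes care of the summands for which $G_a$ is finite.

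If $G_a$ is infinite, then the universal cover of $M_2(K_a)$ is contractible, and by Smith theory the fixed set of $m$ in it is a single line. Hence $l_a$ has infinite order and the centralizer of $m$ in $G_a$ is the abelian group $\langle m,l_a\rangle$. Thus $\kappa=\pm1$, and after reversing $K'$ if necessary, $\kappa=1$. Now $\varphi_a$ is induced, up to conjugation, by a homeomorphism $f$. Both maps take $m$ to $m'$, so they differ by an element of the centralizer and agree on $l_a$. Therefore $f$ preserves the orientation of the knot, and $K_a'$ is $K_a$ or its mirror image.

For the last statement, begin instead with a marked isomorphism of completions with exponent $\kappa$. Theorem~\ref{WZ}(1) gives marked isomorphisms $\wh{G_a}\to\wh{G_a'}$ with the same exponent, and the finite ones are treated as before. If $M_2(K_a)$ is hyperbolic, then so is $M_2(K_a')$ by Theorem~\ref{WZ}(3), and so are both orbifolds by \cite{BP}. Theorem~\ref{Xu} and Lemma~\ref{central}(1) then give a homeomorphism taking $l_a$ to $(l_a')^\kappa$, as in Proposition~\ref{hyperbolic}. So $\kappa=\pm1$, and we conclude as above.
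\end{proof}

We do not know whether the hypothesis in the last sentence of Theorem~\ref{kei} can be removed. When $n=2$ the orbifold may contain Seifert fibered pieces in which the knot is not a fiber, such as those coming from Montesinos tangles, and Proposition~\ref{seifert} does not apply to them.

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton, {\em $3$-manifold groups}, European Mathematical Society, 2015.

\bibitem{BS} I. Biswas and S. Singh, Recognizing oriented knots from finite quotients with one marked element, arXiv:2610.13260.

\bibitem{BP} M. Boileau and J. Porti, Geometrization of $3$-orbifolds of cyclic type, {\em Ast\'erisque} 272 (2001).

\bibitem{BZ} M. Boileau and B. Zimmermann, The $\pi$-orbifold group of a link, {\em Math. Z.} 200 (1989).

\bibitem{BCR} M. Bridson, M. Conder, and A. Reid, Determining Fuchsian groups by their finite quotients, {\em Israel J. Math.} 214 (2016).

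\bibitem{Br} K. Brown, {\em Cohomology of groups}, Springer, 1982.

\bibitem{CESY} W. E. Clark, M. Elhamdadi, M. Saito, and T. Yeatman, Quandle colorings of knots and applications, {\em J. Knot Theory Ramifications} 23 (2014).

\bibitem{Co} H. S. M. Coxeter, {\em Regular complex polytopes}, Cambridge University Press, 1974.

\bibitem{Da} J. Darn\'e, Profinite rigidity and quandle colourings, arXiv:2610.06485.

\bibitem{Du} W. Dunbar, Geometric orbifolds, {\em Rev. Mat. Univ. Complut. Madrid} 1 (1988).

\bibitem{FR} R. Fenn and C. Rourke, Racks and links in codimension two, {\em J. Knot Theory Ramifications} 1 (1992).

\bibitem{Ha} Y. Hashizume, On the uniqueness of the decomposition of a link, {\em Osaka Math. J.} 10 (1958).

\bibitem{HS1} J. Hoste and P. D. Shanahan, Links with finite $n$-quandles, {\em Algebr. Geom. Topol.} 17 (2017).

\bibitem{HS2} J. Hoste and P. D. Shanahan, An enumeration process for racks, arXiv:1707.01519.

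\bibitem{Jo} D. Joyce, A classifying invariant of knots, the knot quandle, {\em J. Pure Appl. Algebra} 23 (1982).

\bibitem{KT} P. K. Kim and J. Tollefson, Splitting involutions of nonprime $3$-manifolds, {\em Michigan Math. J.} 27 (1980).

\bibitem{KS} E. Klimenko and M. Sakuma, Two-generator discrete subgroups of $\mathrm{Isom}(\mathbb H^2)$ containing orientation-reversing elements, {\em Geom. Dedicata} 72 (1998).

\bibitem{Ko} S. Kojima, Determining knots by branched covers, in {\em Low-dimensional topology and Kleinian groups}, Cambridge University Press, 1986.

\bibitem{Ma} S. Matveev, Distributive groupoids in knot theory, {\em Mat. Sb.} 119 (1982).

\bibitem{MZ} A. Minasyan and P. Zalesskii, Virtually compact special hyperbolic groups are conjugacy separable, {\em Comment. Math. Helv.} 91 (2016).

\bibitem{Ri} L. Ribes, {\em Profinite graphs and groups}, Springer, 2017.

\bibitem{Ta} Y. Takeuchi, Waldhausen's classification theorem for finitely uniformizable $3$-orbifolds, {\em Trans. Amer. Math. Soc.} 328 (1991).

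\bibitem{TT} K. Tanaka and Y. Taniguchi, The second quandle homology group of the knot $n$-quandle, preprint.

\bibitem{Wk1} G. Wilkes, Profinite rigidity for Seifert fibre spaces, {\em Geom. Dedicata} 188 (2017).

\bibitem{Wk2} G. Wilkes, Profinite rigidity of graph manifolds and JSJ decompositions of $3$-manifolds, {\em J. Algebra} 502 (2018).

\bibitem{WZ1} H. Wilton and P. Zalesskii, Profinite properties of graph manifolds, {\em Geom. Dedicata} 147 (2010).

\bibitem{WZ2} H. Wilton and P. Zalesskii, Distinguishing geometries using finite quotients, {\em Geom. Topol.} 21 (2017).

\bibitem{WZ3} H. Wilton and P. Zalesskii, Profinite detection of $3$-manifold decompositions, {\em Compos. Math.} 155 (2019).

\bibitem{Wi} S. Winker, {\em Quandles, knot invariants, and the $n$-fold branched cover}, Ph.D. thesis, University of Illinois at Chicago, 1984.

\bibitem{Xu1} X. Xu, Profinite almost rigidity in $3$-manifolds, arXiv:2410.16002.

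\bibitem{Xu2} X. Xu, Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$, arXiv:2608.07350.

\end{thebibliography}

\end{document}
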